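\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\usepackage[margin=3cm]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{assumption}{Assumption}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{example}{Example}[section]

\newcommand{\reals}{\mathbb{R}}
\newcommand{\pr}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\Hy}{\mathcal{H}}
\newcommand{\eps}{\varepsilon}

\title{Resampling-based familywise error control with interim analyses}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
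The maxT method controls the familywise error rate in finite samples and adapts to unknown dependence, but it assumes that the data are analysed once. With interim analyses, the available finite-sample methods either pay a Bonferroni penalty or require the correlations to be known. This paper removes both restrictions for sign-symmetric data. We first show that the direct combination of maxT with error spending is invalid: its error rate can approach $1/2$ at arbitrarily small nominal levels. We then give a procedure that spends its error exactly in the symmetric location model, for any number of hypotheses and any dependence between them. It also provides repeated simultaneous confidence intervals and bounds on false discovery proportions. For Gaussian data with known variances and a fixed number of equally spaced analyses, its thresholds are within $O_P(n^{-1/2})$ standard errors of those of an oracle that knows the correlation matrix. This bound is uniform over the dimension and the correlation matrix, and the rate is optimal. A step-down procedure needs symmetry of the null coordinates only, allows an unlimited number of analyses, and approaches the same oracle.
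\\
\\
\emph{keywords:} Error spending; Familywise error rate; Group sequential test; MaxT; Sign flipping; Simultaneous inference
\end{abstract}

\section{Introduction}
When $m$ hypotheses are tested on the same units, one commonly requires that the probability of any false rejection, the \emph{Familywise Error Rate} (FWER), is at most $\alpha$. The maxT method \citep{wy,rw} achieves this by resampling the largest test statistic. It is valid in finite samples. Under suitable conditions it is also asymptotically as powerful as a single-step method that knows the joint null distribution \citep{mmb}.

In clinical trials and online experiments, the data are inspected several times while they accumulate. We call these analyses \emph{looks}. They are usually handled by \emph{error spending} \citep{sw,ld}. One fixes levels $\alpha_1\leq\dots\leq\alpha_K=\alpha$ and chooses the threshold at look $k$ such that the null probability of having crossed a threshold by then is $\alpha_k$. For the maximum of $m$ Gaussian statistics, these thresholds depend on the correlation matrix. We call them the \emph{oracle boundary}.

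\subsection{Open challenges}
To our knowledge, no existing method with interim looks has both attractive properties of maxT: strong FWER control in finite samples, and thresholds close to those of the oracle when the dependence is unknown. Table \ref{tab} summarizes the options.

One can apply Bonferroni or Holm corrections to sequential tests \citep{mb,bs}. The thresholds then grow like $\sqrt{2\log m}$, however strong the correlations are. Closed testing with averaged e-values \citep{hl} has the same limitation for an isolated signal, whose e-value must typically reach the order $m/\alpha$. Parametric group sequential methods \citep{tg,agzs} do use the correlations, but treat them as known. If an estimate is inserted, the guarantee becomes asymptotic.

Resampling is the natural alternative. For one hypothesis, error spending on the permutation distribution is exact \citep{mpst}, and \citet{ada} use a related construction for multiple comparisons. With several hypotheses there is an obstacle, however. The proof for maxT uses that adding false hypotheses can only raise the threshold. This is no longer true with several looks. False hypotheses can prevent error from being spent at early looks, which lowers the later thresholds.

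\begin{table}[h]
\centering
\caption{Methods for FWER control with correlated test statistics.}
\label{tab}
\begin{tabular}{p{5.6cm}p{1.4cm}p{6.4cm}}
\hline
Method & Looks & Finite-sample guarantee and thresholds \\
\hline
MaxT & one & Strong control; adapts to the dependence \\[3pt]
Sequential Holm, averaged e-values & many & Strong control; Bonferroni-type penalty \\[3pt]
Parametric group sequential tests & many & Strong control for Gaussian data with known correlations \\[3pt]
Direct error spending with maxT & many & Weak control only (Proposition \ref{propfail}) \\[3pt]
This paper & many & Strong control; close to the oracle \\
\hline
\end{tabular}
\end{table}

\subsection{Contributions of this paper}
We first show that the obstacle is real. Direct error spending can inflate the FWER by an arbitrarily large factor (Proposition \ref{propfail}).

We then give two valid procedures. The \emph{single-step procedure} uses sign flips that cancel the signal at every look. These produce replicates of the whole noise path. At each look the most extreme remaining replicates are eliminated, and the last one eliminated sets the threshold. The entire shape of the boundary is thus learned from the data, and yet the error is spent exactly (Theorem \ref{thmmain}). The \emph{step-down procedure} makes no assumption on the effects under the false hypotheses. It learns a boundary from a few pilot observations and protects it with a maxT test based on crossing times (Theorem \ref{thmstep}).

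The main result on power is Theorem \ref{thmoracle}, an oracle inequality in which the dimension does not appear when the data are Gaussian with known variances. For sub-Gaussian errors with unknown variances, the thresholds converge to the oracle boundary if $\log^7(mn)$ is small compared to the sample size at the first look. Under equicorrelation $r$, this reduces the squared widths of Bonferroni intervals by a factor $1-r$ as $m\to\infty$.

Several ingredients are known. Subgroups of sign flips that cancel the signal are due to \citet{kh}, and \citet{koning} combines them with maxT. They are related to balanced half-samples \citep{mcc}. Removing extreme points in successive directions goes back to the tolerance regions of \citet{wald} and \citet{tukey}. Ordering paths by their crossing time is the stagewise ordering \citep{trm}. Sign-flipping confidence regions for a single look are studied by \citet{abr} and \citet{zin}. The contributions here are the counterexample, the two sequential procedures and the oracle inequalities.

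Section \ref{secsetting} gives the assumptions and the counterexample. The procedures are defined in Sections \ref{secsingle} and \ref{secstep}, and compared with the oracle in Section \ref{secoracle}. The proofs of the theorems and propositions are in the Appendix.

\section{Setting and notation} \label{secsetting}
We observe rows $X_1,X_2,\ldots\in\reals^m$, with $m\geq 2$, and analyse them after $n_1<\dots<n_K$ rows. Column $i$ corresponds to hypothesis $\Hy_i$. Let $\N$ be the set of indices of the true hypotheses, and let $\alpha\in(0,1)$.

\subsection{Invariance assumptions}
We call a random vector $Y$ symmetric if $Y$ and $-Y$ have the same distribution. We use two assumptions, of which the first is weaker.

\begin{assumption} \label{assnull}
The rows are independent, and $(X_{r,i}:i\in\N)$ is symmetric for every $r$.
\end{assumption}

\begin{assumption} \label{assloc}
We have $X_r=\theta+\eps_r$, where the vectors $\eps_r$ are independent and symmetric, and $\N=\{i:\theta_i=0\}$.
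\end{assumption}

Neither assumption requires moments or identically distributed rows. In particular, null columns may depend on non-null columns. Assumption \ref{assloc} holds, for example, if $X_r$ is the difference between a treated unit and a control, the units are i.i.d.\ before treatment, and the treatment shifts the outcomes by $\theta$.

\subsection{Balanced sign flips}
Let $B=2^p\geq 4$, and let $\G=\{0,1\}^p$ with addition modulo 2. Let $e(r)\in\G$ consist of the binary digits of $(\lceil r/2\rceil-1)\bmod B$. For $g\in\G$, define the Walsh signs
$$w_g(r)=(-1)^{g\cdot e(r)},\qquad r=1,2,\ldots.$$
Unless stated otherwise, every $n_k$ is a multiple of $2B$. Then
\begin{equation} \label{eqwalsh}
w_gw_h=w_{g+h},\qquad w_g(2j-1)=w_g(2j),\qquad \sum_{r\leq n_k}w_g(r)=0\quad\text{for } g\neq 0.
\end{equation}

Let $s_{k,i}$ be either a fixed positive number, such as a known standard deviation, or the estimate given by
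\begin{equation} \label{eqscale}
s_{k,i}^2=\frac1{n_k}\sum_{j\leq n_k/2}(X_{2j,i}-X_{2j-1,i})^2,
\end{equation}
replaced by 1 if it is zero. The resampled test statistics are
$$T^g_{k,i}=\frac{1}{\sqrt{n_k}\,s_{k,i}}\sum_{r\leq n_k}w_g(r)X_{r,i},$$
and $T_{k,i}=T^0_{k,i}$ is the observed statistic.

Under Assumption \ref{assloc}, define $Z^g_{k,i}$ in the same way, with $\eps_{r,i}$ in place of $X_{r,i}$ in the sum. Write $Z^g_k=(Z^g_{k,1},\ldots,Z^g_{k,m})$. By \eqref{eqwalsh},
$$Z^g_k=T^g_k\quad\text{for all }g\neq0.$$
Hence $B-1$ of the $B$ noise paths are observed, whatever $\theta$ is. Only $Z^0$ is unknown.

\subsection{Failure of direct error spending}
The direct method uses all sign vectors $v\in\{-1,1\}^{n_K}$, and arbitrary look times. Let $M_k(v)=\max_i|\sum_{r\leq n_k}v_rX_{r,i}|$. Successively, let $c_k$ be the smallest number such that at most a fraction $\alpha_k$ of the sign vectors satisfy $M_l(v)>c_l$ for some $l\leq k$. The method rejects $\Hy_i$ when $|\sum_{r\leq n_k}X_{r,i}|>c_k$.

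If all hypotheses are true, the thresholds are invariant under sign flips and the FWER is at most $\alpha$. Otherwise this can fail.

\begin{proposition} \label{propfail}
Let $a\geq2$ be an integer, $n_k=ka$ and $2^{1-a}\leq\alpha_1\leq\dots\leq\alpha_K<2^{2-a}$. There are data satisfying Assumption \ref{assnull}, with $m=2K$, for which the FWER of the direct method is at least
$$\tfrac12\big\{1-(1-2^{1-a})^K\big\}.$$
\end{proposition}

For instance, with $a=6$, $K=10$ and $\alpha=0.05$, the bound exceeds $0.13$. For every $a$ it tends to $1/2$ as $K\to\infty$.

\section{Single-step procedure} \label{secsingle}
In this section we make Assumption \ref{assloc}. We allow several statistics per look, which is useful for false discovery proportions.

Fix in advance \emph{checkpoints} $j=1,\ldots,J$. Checkpoint $j$ consists of a look $k_j$, a measurable function $\psi_j:\reals^m\to\reals$ and an integer $d_j\geq1$. We require $k_1\leq\dots\leq k_J$ and $d_1+\dots+d_J\leq\alpha B$. To break ties, let $U_g$, $g\in\G$, be i.i.d.\ uniform and independent of the data.

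Start with $\A_0=\G\setminus\{0\}$. At checkpoint $j$, proceed as follows.
\begin{enumerate}
\item Order the elements $g\in\A_{j-1}$ by $\psi_j(T^g_{k_j})$, breaking ties by $U_g$.
\item Let $\hat b_j$ be the $d_j$-th largest value of $\psi_j(T^g_{k_j})$, $g\in\A_{j-1}$.
\item Remove the $d_j$ highest elements from $\A_{j-1}$, and call the remaining set $\A_j$.
\end{enumerate}
The threshold $\hat b_j$ uses only the first $n_{k_j}$ rows, so it is available in time.

To see why this works, imagine performing the same elimination with the unknown path $Z^0$ included. By symmetry, each path is then equally likely to be eliminated. Moreover, as long as $Z^0$ survives, the imagined elimination removes exactly the same paths as the actual one. So the two agree on the only event that matters.

\begin{theorem} \label{thmmain}
Under Assumption \ref{assloc}, for every $j\leq J$,
$$\pr\big\{\exists\, l\leq j:\ \psi_l(Z^0_{k_l})>\hat b_l\big\}\leq\frac{d_1+\dots+d_j}{B}.$$
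Equality holds if, for every $l$, the $B$ values $\psi_l(Z^g_{k_l})$ are almost surely distinct.
\end{theorem}

The main case has one checkpoint per look, with $\psi_k(z)=\max_i|z_i|$. We call this the \emph{max version}. It rejects $\Hy_i$ at the first look with $|T_{k,i}|>\hat b_k$. Let $\bar X_{k,i}$ be the mean of column $i$ at look $k$. Since $Z^0_{k,i}=\sqrt{n_k}(\bar X_{k,i}-\theta_i)/s_{k,i}$, Theorem \ref{thmmain} gives repeated confidence intervals in the sense of \citet{jt}, simultaneously for all columns.

\begin{corollary}
For the max version,
$$\pr\Big\{\forall k,i:\ |\bar X_{k,i}-\theta_i|\leq \hat b_k s_{k,i}/\sqrt{n_k}\Big\}\geq1-\alpha.$$
Hence the probability of any false rejection or any wrong sign claim is at most $\alpha$, whatever rule is used to stop the study.
\end{corollary}

\begin{remark}
Let $\psi_j(z)$ be the $\ell_j$-th largest of $|z_1|,\ldots,|z_m|$, and put $\R_j=\{i:|T_{k_j,i}|>\hat b_j\}$. We have $T_{k,i}=Z^0_{k,i}$ for $i\in\N$. Hence, with probability at least $1-\alpha$, every $\R_j$ contains fewer than $\ell_j$ true hypotheses. As in \citet{bnr}, it follows on the same event that
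$$|S\cap\N|\leq\min_{j:\,k_j\leq k}\big\{|S\setminus\R_j|+\ell_j-1\big\}\qquad\text{for all $k$ and all }S\subseteq\{1,\ldots,m\}.$$
This bounds false discovery proportions simultaneously over all sets and all looks. For a single look, \citet{hsg} give resampling-based bounds with a shape fixed in advance, and \citet{hem} allows certain data-dependent shapes.
\end{remark}

\section{Step-down procedure} \label{secstep}
Under Assumption \ref{assnull} alone, balanced flips need not cancel the effects in the non-null columns. We therefore separate learning the boundary from guaranteeing its level. In this section the look times can be any even numbers, and $K=\infty$ is allowed.

Set some rows aside as a \emph{pilot}, and number only the remaining rows $1,2,\ldots$. Let $c_1,c_2,\ldots\in[0,\infty]$ be any thresholds computed from the pilot, with $c_k$ available at look $k$. Section \ref{secoraclestep} gives a good choice.

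For $g\in\G$ and $1\leq i\leq m$, let $\tau=\tau^g_i$ be the first look with $|T^g_{\tau,i}|>c_\tau$, and put
$$u^g_i=\big(\tau,\,-|T^g_{\tau,i}|\big).$$
Put $u^g_i=\infty$ if there is no such look. These pairs are ordered lexicographically, so earlier crossings come first, and larger statistics come first within a look. For $I\subseteq\{1,\ldots,m\}$, let
$$P_I(u)=\frac1B\,\big|\{g\in\G:\ \min_{i\in I}u^g_i\leq u\}\big|.$$

The procedure considers the hypotheses with finite $u^0_i$, in increasing order of $u_i^0$. When it reaches $\Hy_i$, let $I$ index the hypotheses that have not yet been rejected. If $P_I(u^0_i)\leq\alpha$, it rejects $\Hy_i$. Otherwise it makes no further rejections.

This is step-down maxT applied to crossing times. It can be run while the data arrive, because $P_I(u_i^0)$ depends only on the looks up to $\tau^0_i$. Unlike a sequence of spending thresholds, $P_I(u)$ is monotone in $I$.

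\begin{theorem} \label{thmstep}
Under Assumption \ref{assnull}, the probability that the step-down procedure ever rejects a true hypothesis is at most $\alpha$.
\end{theorem}

\section{Comparison with the oracle} \label{secoracle}
In this section Assumption \ref{assloc} holds with i.i.d.\ errors, having standard deviations $\sigma_i\in(0,\infty)$ and correlation matrix $R$. We take $K<\infty$, $\alpha\leq1/2$, and look times that are multiples of $2B$. We use the max version, and write
$$\delta_k=d_k/B,\qquad \alpha_k=\delta_1+\dots+\delta_k,\qquad \delta=\min_k\delta_k.$$
We suppose that $\alpha_K=\alpha$.

\subsection{The oracle boundary}
Let $\xi_1,\xi_2,\ldots$ be i.i.d.\ $N(0,R)$, and put $M_k=\max_i|n_k^{-1/2}\sum_{r\leq n_k}\xi_{r,i}|$. The oracle boundary $b_1,\ldots,b_K$ is defined by
$$\pr(M_1\leq b_1,\ldots,M_{k-1}\leq b_{k-1},\,M_k>b_k)=\delta_k.$$
It depends on the look times only through their ratios.

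\begin{example}
Suppose all correlations equal $r\in[0,1]$. Then $\E M_k\leq1+\sqrt{2(1-r)\log(2m)}$. Since $\pr(M_k>b_k)\geq\delta_k$, Gaussian concentration gives
$$b_k\leq1+\sqrt{2(1-r)\log(2m)}+\sqrt{2\log(1/\delta_k)}.$$
A Bonferroni threshold is at least $\Phi^{-1}\{1-\alpha/(2m)\}\sim\sqrt{2\log m}$. For large $m$, the oracle therefore reaches a given interval width with at most about a fraction $1-r$ of the observations.
\end{example}

\subsection{Single-step procedure}
Write $\hat M^g_k=\max_i|Z^g_{k,i}|$, and let $\hat M^g$ and $M$ be the corresponding vectors in $\reals^K$. We measure how far two replicates are from independent Gaussian paths by
$$\kappa=\sup\big|\pr(\hat M^g\leq x,\ \hat M^h\leq y)-\pr(M\leq x)\,\pr(M\leq y)\big|.$$
The supremum is over distinct nonzero $g,h\in\G$ and over $x,y\in(-\infty,\infty]^K$, with coordinatewise inequalities. Put
$$\Delta=\frac{45}{\delta}\Big(\sqrt{K\alpha/B}+K\sqrt\kappa\Big).$$

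\begin{theorem} \label{thmoracle}
For every $t\in(0,1]$,
$$\pr\Big\{\max_k|\hat b_k-b_k|>t\Big\}\leq\Delta/t.$$
If the errors are Gaussian and $s_{k,i}=\sigma_i$, then $\kappa=0$, so that $\Delta$ does not depend on $m$, $R$ or $\theta$.
\end{theorem}

No covariance matrix is estimated, and $m$ may be arbitrarily large compared to $n_K$. The bound carries over to the individual decisions.

\begin{corollary}
Suppose the errors are Gaussian and $s_{k,i}=\sigma_i$. For every $\theta$ and $i$, with probability at least $1-3\sqrt{K\Delta}$, either the max version and the oracle reject $\Hy_i$ at the same look, or neither rejects it.
\end{corollary}
\begin{proof}
Each $T_{k,i}$ is normal with variance 1, so $|T_{k,i}|$ lies within distance $t$ of $b_k$ with probability at most $2t$. The decisions thus differ with probability at most $\Delta/t+2Kt$. Take $t=\sqrt{\Delta/(2K)}$. If this exceeds 1, the claim is trivial.
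\end{proof}

\begin{remark}
In this Gaussian setting, fix $K$ and the $\delta_k$, and let $n_k=2Bk$ and $n=n_K$. Then $\max_k|\hat b_k-b_k|=O_P(n^{-1/2})$, uniformly over $m$, $R$ and $\theta$. No estimator has a better rate, even for $m=2$.

To see this, let $\phi_r$ be the standard bivariate normal density with correlation $r$. The derivative of $\pr(M_1\leq b)$ with respect to $r$ is $2\{\phi_r(b,b)-\phi_r(b,-b)\}$, which is positive for $r>0$. Hence $b_1$ has a derivative bounded away from zero on $[1/2,3/4]$. For small $c>0$, samples with correlations $1/2$ and $1/2+c/\sqrt n$ have Kullback--Leibler divergence $O(c^2)$, and thus total variation distance at most $1/2$. Under one of these two correlations, any estimator of $b_1$ therefore makes an error of order at least $n^{-1/2}$ with probability at least $1/4$.
\end{remark}

For non-Gaussian errors and unknown variances, $\kappa$ is still small.

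\begin{proposition} \label{propkappa}
Suppose that $\E\exp\{\eps_{1,i}^2/(A\sigma_i)^2\}\leq2$ for all $i$, and let $s_{k,i}$ be given by \eqref{eqscale}. Then
$$\kappa\leq C\big\{\log^7(mn_K)/n_1\big\}^{1/6},$$
where $C$ depends only on $A$.
\end{proposition}

Thus, for fixed $K$ and $\delta_k$, the thresholds converge to the oracle boundary whenever $B\to\infty$ and $\log^7(mn_K)=o(n_1)$. The level guarantee holds regardless of these conditions.

\subsection{Step-down procedure} \label{secoraclestep}
Let the pilot rows have the same distribution as the other rows. Apply the max version to the pilot, with the same $B$ and $d_k$, at look times $\lambda n_1,\ldots,\lambda n_K$ that are multiples of $2B$. Call the resulting thresholds $\hat b'_k$, and let $\Delta'$ be the value of $\Delta$ for the pilot.

\begin{theorem} \label{thmoraclestep}
Let $t\in(0,1]$, and run the step-down procedure with $c_k=\hat b'_k+2t$. With probability at least $1-(\Delta+\Delta')/t$, the following holds for all $k$ and $i$: if $|T_{k,i}|>b_k+3t$, then $\Hy_i$ has been rejected by look $k$.
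\end{theorem}

In the setting of Proposition \ref{propkappa}, both $t$ and the pilot fraction $\lambda$ can tend to zero, provided that $B\to\infty$ and $\log^7(mn_K)=o(\lambda n_1)$. For Gaussian errors with known variances and equally spaced looks, $2BK$ pilot rows give $\Delta'=\Delta$, irrespective of $n_K$ and $m$. So the step-down procedure is valid under Assumption \ref{assnull}, and it loses asymptotically nothing to the oracle when the location model holds.

\section{Discussion}
For sign-symmetric data, interim looks do not force a choice between finite-sample error control and adaptation to the dependence. The error must be spent with some care, however. One can spend it on replicates that contain no signal, as in Section \ref{secsingle}. Alternatively, one can order all paths by a single statistic, as in Section \ref{secstep}. Spending directly on the flipped data has neither property, and it fails.

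The results have limitations. The single-step procedure needs $B\geq K/\alpha$ and at least $2B$ rows between looks, so it is intended for fairly large studies. The step-down procedure is valid with frequent looks and an infinite horizon, but its oracle inequality concerns finitely many looks. The constants in the oracle inequalities are not optimized, and we have not run simulations. Finally, our benchmark is the single-step boundary for the maximum. We do not claim optimality among all procedures that could be built from a known covariance matrix.

\begin{thebibliography}{99}
\footnotesize
\bibitem[Anderson et~al.(2022)]{agzs} Anderson, K.~M., Guo, Z., Zhao, J. and Sun, L.~Z. (2022). A unified framework for weighted parametric group sequential design. \emph{Biometrical Journal} 64, 1219--1239.
\bibitem[Arlot et~al.(2010)]{abr} Arlot, S., Blanchard, G. and Roquain, E. (2010). Some nonasymptotic results on resampling in high dimension, I: Confidence regions. \emph{Annals of Statistics} 38, 51--82.
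\bibitem[Bakry and Ledoux(1996)]{bl} Bakry, D. and Ledoux, M. (1996). L\'evy--Gromov's isoperimetric inequality for an infinite dimensional diffusion generator. \emph{Inventiones Mathematicae} 123, 259--281.
\bibitem[Bartroff and Song(2014)]{bs} Bartroff, J. and Song, J. (2014). Sequential tests of multiple hypotheses controlling type I and II familywise error rates. \emph{Journal of Statistical Planning and Inference} 153, 100--114.
\bibitem[Blanchard et~al.(2020)]{bnr} Blanchard, G., Neuvial, P. and Roquain, E. (2020). Post hoc confidence bounds on false positives using reference families. \emph{Annals of Statistics} 48, 1281--1303.
\bibitem[Caffarelli(2000)]{caf} Caffarelli, L.~A. (2000). Monotonicity properties of optimal transportation and the FKG and related inequalities. \emph{Communications in Mathematical Physics} 214, 547--563.
\bibitem[Chernozhukov et~al.(2017)]{cck} Chernozhukov, V., Chetverikov, D. and Kato, K. (2017). Central limit theorems and bootstrap in high dimensions. \emph{Annals of Probability} 45, 2309--2352.
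\bibitem[Hartog and Lei(2025)]{hl} Hartog, W. and Lei, L. (2025). Family-wise error rate control with e-values. arXiv:2501.09015.
\bibitem[Hemerik(2025)]{hem} Hemerik, J. (2025). Resampling-based multi-resolution false discovery exceedance control. arXiv:2509.02376.
\bibitem[Hemerik et~al.(2019)]{hsg} Hemerik, J., Solari, A. and Goeman, J.~J. (2019). Permutation-based simultaneous confidence bounds for the false discovery proportion. \emph{Biometrika} 106, 635--649.
\bibitem[Jennison and Turnbull(1989)]{jt} Jennison, C. and Turnbull, B.~W. (1989). Interim analyses: the repeated confidence interval approach. \emph{Journal of the Royal Statistical Society B} 51, 305--361.
\bibitem[Koning(2024)]{koning} Koning, N.~W. (2024). More power by using fewer permutations. \emph{Biometrika} 111, 1405--1412.
\bibitem[Koning and Hemerik(2024)]{kh} Koning, N.~W. and Hemerik, J. (2024). More efficient exact group invariance testing: using a representative subgroup. \emph{Biometrika} 111, 441--458.
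\bibitem[Lan and DeMets(1983)]{ld} Lan, K.~K.~G. and DeMets, D.~L. (1983). Discrete sequential boundaries for clinical trials. \emph{Biometrika} 70, 659--663.
\bibitem[Mathieu et~al.(2024)]{ada} Mathieu, T. et al. (2024). AdaStop: adaptive statistical testing for sound comparisons of deep RL agents. \emph{Transactions on Machine Learning Research}.
\bibitem[Maurer and Bretz(2013)]{mb} Maurer, W. and Bretz, F. (2013). Multiple testing in group sequential trials using graphical approaches. \emph{Statistics in Biopharmaceutical Research} 5, 311--320.
\bibitem[McCarthy(1969)]{mcc} McCarthy, P.~J. (1969). Pseudo-replication: half samples. \emph{Review of the International Statistical Institute} 37, 239--264.
\bibitem[Mehta et~al.(1994)]{mpst} Mehta, C.~R., Patel, N., Senchaudhuri, P. and Tsiatis, A. (1994). Exact permutational tests for group sequential clinical trials. \emph{Biometrics} 50, 1042--1053.
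\bibitem[Meinshausen et~al.(2011)]{mmb} Meinshausen, N., Maathuis, M.~H. and B\"uhlmann, P. (2011). Asymptotic optimality of the Westfall--Young permutation procedure for multiple testing under dependence. \emph{Annals of Statistics} 39, 3369--3391.
\bibitem[Romano and Wolf(2005)]{rw} Romano, J.~P. and Wolf, M. (2005). Exact and approximate stepdown methods for multiple hypothesis testing. \emph{Journal of the American Statistical Association} 100, 94--108.
\bibitem[Slud and Wei(1982)]{sw} Slud, E. and Wei, L.~J. (1982). Two-sample repeated significance tests based on the modified Wilcoxon statistic. \emph{Journal of the American Statistical Association} 77, 862--868.
\bibitem[Tang and Geller(1999)]{tg} Tang, D.-I. and Geller, N.~L. (1999). Closed testing procedures for group sequential clinical trials with multiple endpoints. \emph{Biometrics} 55, 1188--1192.
\bibitem[Tsiatis et~al.(1984)]{trm} Tsiatis, A.~A., Rosner, G.~L. and Mehta, C.~R. (1984). Exact confidence intervals following a group sequential test. \emph{Biometrics} 40, 797--803.
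\bibitem[Tukey(1947)]{tukey} Tukey, J.~W. (1947). Non-parametric estimation II. Statistically equivalent blocks and tolerance regions. \emph{Annals of Mathematical Statistics} 18, 529--539.
\bibitem[Wald(1943)]{wald} Wald, A. (1943). An extension of Wilks' method for setting tolerance limits. \emph{Annals of Mathematical Statistics} 14, 45--55.
\bibitem[Westfall and Young(1993)]{wy} Westfall, P.~H. and Young, S.~S. (1993). \emph{Resampling-Based Multiple Testing}. Wiley.
\bibitem[Zinovev(2026)]{zin} Zinovev, R. (2026). Confidence regions for a mean from sign-flipped residuals. arXiv:2611.40514.
\end{thebibliography}

\appendix
\section{Proofs of results}

\subsection{Proof of Proposition \ref{propfail}}
\begin{proof}
Let $\eta_1,\eta_2,\ldots$ be independent uniform signs, and let $L=2a+1$. Stage $k$ consists of the rows $n_{k-1}<r\leq n_k$, where $n_0=0$. For these rows put
$$X_{r,2k-1}=L^k\eta_r,\qquad X_{r,2k}=aL^k(1-\eta_r),$$
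and let all other entries be zero. Assumption \ref{assnull} holds, with $\N$ the set of odd indices.

Let $j_k$ be the number of negative $\eta_r$ in stage $k$. For every $v$, the columns of earlier stages contribute at most $2a^2L^{k-1}<aL^k$ to $M_k(v)$. Column $2k-1$ contributes at most $aL^k$.

Suppose $1\leq j_k\leq a-1$. The maximum of $M_k$ is then $2aj_kL^k$. It is attained by a fraction $2^{1-j_k}\geq2^{2-a}>\alpha_k$ of the sign vectors. Hence $c_k$ equals this maximum, and no sign vector crosses at look $k$.

With probability $1-(1-2^{1-a})^K$ there is a stage with $j_k\in\{0,a\}$. Consider the first such stage. By symmetry, $j_k=0$ with conditional probability $1/2$. In that case column $2k$ vanishes, so $M_k(v)=aL^k$ for a fraction $2^{1-a}\leq\alpha_k$ of the sign vectors, and $M_k(v)<aL^k$ for the others. No sign vector has crossed before, so $c_k<aL^k$. The observed sum of column $2k-1$ equals $aL^k$. Thus the true hypothesis $\Hy_{2k-1}$ is rejected.
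\end{proof}

\subsection{Proof of Theorem \ref{thmmain}}
\begin{proof}
\emph{Overview of the proof.} In Step 1 we define an elimination that uses the unknown path and treats all paths alike. Step 2 shows that it agrees with the actual elimination while that path survives. Step 3 treats equality.

\medskip
\emph{Step 1.} Put $\A^*_0=\G$. Obtain $\A^*_j$ from $\A^*_{j-1}$ by removing the $d_j$ highest elements, ordered by $\psi_j(Z^g_{k_j})$ and then by $U_g$.

Fix $h\in\G$. Replace each $\eps_r$ by $w_h(r)\eps_r$ and each $U_g$ by $U_{g+h}$. This leaves the joint distribution unchanged. The scales $s_{k,i}$ do not change either, since \eqref{eqscale} involves only squared differences of errors that receive the same sign. By \eqref{eqwalsh}, $Z^g$ is replaced by $Z^{g+h}$, so $\A_j^*$ is replaced by $\A_j^*+h$.

Hence $\pr(g\notin\A^*_j)$ is the same for all $g$. Exactly $d_1+\dots+d_j$ elements have been removed, so
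$$\pr(0\notin\A^*_j)=(d_1+\dots+d_j)/B.$$

\emph{Step 2.} Suppose $0\in\A^*_j$. We show by induction that $\A^*_l=\A_l\cup\{0\}$ for all $l\leq j$. This is true for $l=0$.

Suppose it is true for $l-1$. The $d_l$ highest elements of $\A^*_{l-1}$ are nonzero, and $Z^g=T^g$ for $g\neq0$. They are therefore the $d_l$ highest elements of $\A_{l-1}$, which gives $\A^*_l=\A_l\cup\{0\}$. Each of them is ranked above $0$, so also $\psi_l(Z^0_{k_l})\leq\hat b_l$. Together with Step 1, this proves the inequality.

\medskip
\emph{Step 3.} Suppose there are no ties and $0\notin\A_j^*$. Let $l\leq j$ be the checkpoint at which $0$ is removed. By Step 2, $\A^*_{l-1}=\A_{l-1}\cup\{0\}$. Fewer than $d_l$ elements of $\A_{l-1}$ are ranked above $0$, so $\psi_l(Z^0_{k_l})>\hat b_l$. Thus the event in the theorem coincides almost surely with $\{0\notin\A^*_j\}$.
\end{proof}

\subsection{Proof of Theorem \ref{thmstep}}
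\begin{proof}
We follow the usual argument for step-down maxT \citep{rw}. We may assume that $\N$ is not empty. Condition on the pilot, so that the $c_k$ are fixed, and put $v^g=\min_{i\in\N}u^g_i$.

Suppose a true hypothesis is rejected, and let $\Hy_i$ be the first. At that moment $I\supseteq\N$, so
$$P_\N(v^0)\leq P_\N(u^0_i)\leq P_I(u^0_i)\leq\alpha.$$

Now multiply the null part of row $r$ by $w_h(r)$, for all $r$. This preserves the distribution of the null columns. It leaves their scales unchanged and replaces $v^g$ by $v^{g+h}$. Hence $\pr\{P_\N(v^g)\leq\alpha\}$ does not depend on $g$.

At most $\alpha B$ elements $g$ satisfy $P_\N(v^g)\leq\alpha$. Indeed, all of them are counted in $BP_\N(v^{g})$ for the one with the largest $v^g$. It follows that $\pr\{P_\N(v^0)\leq\alpha\}\leq\alpha$.
\end{proof}

\subsection{Proof of Theorem \ref{thmoracle}}
\emph{Overview of the proof.} We compare the actual elimination with the one that applies the oracle boundary to the replicates. Lemma \ref{lemstable} shows that differences between the two accumulate at most additively. Lemma \ref{lemcount} controls counts of replicates. Lemma \ref{lemslope} converts errors in probabilities into errors in thresholds, with a constant that does not depend on the dimension.

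Define
\begin{align*}
C_k&=\{M_1\leq b_1,\ldots,M_k\leq b_k\}, & \pi_k(u)&=\pr(C_{k-1}\cap\{M_k>u\}),\\
\A'_k&=\{g\neq0:\ \hat M^g_l\leq b_l\text{ for all }l\leq k\}, & N_k(u)&=|\{g\in\A'_{k-1}:\ \hat M^g_k>u\}|.
\end{align*}
Here $C_0$ is the sure event and $\A'_0=\A_0$. Note that $B\pi_k(b_k)=d_k$.

\begin{lemma} \label{lemstable}
For every $k$, the symmetric difference satisfies $|\A_k\triangle\A'_k|\leq\sum_{l\leq k}|N_l(b_l)-d_l|$.
\end{lemma}
\begin{proof}
Order $\G\setminus\{0\}$ by $\hat M^g_k$ and then by $U_g$. We can write $\A_k=\A_{k-1}\cap S$ and $\A'_k=\A'_{k-1}\cap S'$, where $S$ and $S'$ are initial segments of this order. One of these segments contains the other.

If $S\subseteq S'$, then $\A_k\setminus\A'_k\subseteq\A_{k-1}\setminus\A'_{k-1}$. For finite sets $A$ and $A'$ we have $|A\triangle A'|=2|A\setminus A'|-|A|+|A'|$. Also $|\A_k|=|\A_{k-1}|-d_k$ and $|\A'_k|=|\A'_{k-1}|-N_k(b_k)$. Therefore
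$$|\A_k\triangle\A'_k|\leq|\A_{k-1}\triangle\A'_{k-1}|+d_k-N_k(b_k).$$
If $S'\subseteq S$, the same argument gives this bound with $N_k(b_k)-d_k$ as the last term. The lemma follows by induction.
\end{proof}

\begin{lemma} \label{lemcount}
Let $f(z)=1\{z\leq x\}-1\{z\leq y\}$ for $z\in\reals^K$, where $y\leq x$ are fixed vectors in $(-\infty,\infty]^K$. Put $\pi=\E f(M)$ and $N=\sum_{g\neq0}f(\hat M^g)$. Then
$$\E|N-B\pi|\leq2\sqrt{B\pi}+3B\sqrt\kappa.$$
\end{lemma}
\begin{proof}
The variables $I_g=f(\hat M^g)$ are indicators. By the definition of $\kappa$, we have $|\E I_g-\pi|\leq2\kappa$, and $|\E I_gI_h-\pi^2|\leq4\kappa$ for $g\neq h$. Hence
$$\E(I_g-\pi)^2\leq\pi+2\kappa,\qquad \E(I_g-\pi)(I_h-\pi)\leq8\kappa.$$
Summing gives $\E\{N-(B-1)\pi\}^2\leq B\pi+8B^2\kappa$. Take square roots, and use $\pi\leq\sqrt{B\pi}$ to replace $(B-1)\pi$ by $B\pi$.
\end{proof}

\begin{lemma} \label{lemslope}
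For $t\in(0,1]$, we have $\pi_k(b_k+t)\leq\delta_k(1-t/5)$ and $\pi_k(b_k-t)\geq\delta_k(1+t/5)$.
\end{lemma}
\begin{proof}
We use the following form of the Gaussian isoperimetric inequality \citep{bl,caf}. Let $\mu$ be a standard Gaussian measure conditioned on a convex set of positive measure, and let $f$ be 1-Lipschitz. Then for all $u\in\reals$ and $t>0$,
\begin{equation} \label{eqiso}
\mu(f\leq u+t)\geq\Phi\big[\Phi^{-1}\{\mu(f\leq u)\}+t\big].
\end{equation}

Write the $\xi_r$ as linear functions of one standard Gaussian vector. Each $M_k$ is then a maximum of absolute values of linear forms of norm 1. So $M_k$ is 1-Lipschitz and $C_{k-1}$ is convex. Let $\mu$ be the law conditional on $C_{k-1}$.

Put $\bar\Phi=1-\Phi$, and define $z$ by
$$\bar\Phi(z)=\mu(M_k>b_k)=\delta_k/(1-\alpha_{k-1}).$$
This number is at most $\alpha_k\leq1/2$, so $z\geq0$. Applying \eqref{eqiso} with $u=b_k$ and with $u=b_k-t$ gives
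$$\mu(M_k>b_k+t)\leq\bar\Phi(z+t),\qquad \mu(M_k>b_k-t)\geq\bar\Phi(z-t).$$

The hazard rate $\phi/\bar\Phi$ is increasing and exceeds $1/4$ at $-1$. Hence $\bar\Phi(z+t)\leq e^{-t/4}\bar\Phi(z)$ and $\bar\Phi(z-t)\geq e^{t/4}\bar\Phi(z)$. For $t\in(0,1]$ we have $e^{-t/4}\leq1-t/5$ and $e^{t/4}\geq1+t/5$. Multiplying by $\pr(C_{k-1})=1-\alpha_{k-1}$ gives the result.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmoracle}]
\emph{Step 1.} The function $\pi_k$ is continuous. By Lemma \ref{lemslope}, there are $u_k^+\in[b_k,b_k+t]$ and $u_k^-\in[b_k-t,b_k]$ with
$$\pi_k(u_k^+)=\delta_k(1-t/5),\qquad \pi_k(u_k^-)=\delta_k(1+t/5).$$
Define
$$D=\sum_{k=1}^K\ \sum_{u\in\{u_k^-,b_k,u_k^+\}}|N_k(u)-B\pi_k(u)|.$$
Each $N_k(u)$ has the form required in Lemma \ref{lemcount}. Since $\sqrt{1-t/5}+\sqrt{1+t/5}\leq2$, that lemma and the Cauchy--Schwarz inequality give
$$\E D\leq6\sum_k\sqrt{d_k}+9KB\sqrt\kappa\leq6\sqrt{K\alpha B}+9KB\sqrt\kappa.$$
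By Markov's inequality, $D<B\delta t/5$ with probability at least $1-\Delta/t$.

\medskip
\emph{Step 2.} Suppose $D<B\delta t/5$, so that $D<d_kt/5$ for all $k$. By Lemma \ref{lemstable}, the number of $g\in\A_{k-1}$ with $\hat M^g_k>u_k^+$ is at most
$$N_k(u_k^+)+\sum_{l<k}|N_l(b_l)-d_l|\leq d_k(1-t/5)+D<d_k.$$
Hence $\hat b_k\leq u_k^+$. Likewise, the number of $g\in\A_{k-1}$ with $\hat M^g_k>u_k^-$ is at least $d_k(1+t/5)-D>d_k$. Hence $\hat b_k>u_k^-$. It follows that $|\hat b_k-b_k|\leq t$ for all $k$.

\medskip
\emph{Step 3.} Suppose the errors are Gaussian and $s_{k,i}=\sigma_i$. The paths $Z^g$ are then jointly Gaussian, and each $\hat M^g$ has the distribution of $M$. For $g\neq h$, \eqref{eqwalsh} gives $\sum_{r\leq n_k}w_g(r)w_h(r)=0$ for every $k$. Thus $Z^g$ and $Z^h$ are uncorrelated, and hence independent. This gives $\kappa=0$.
\end{proof}

\subsection{Proof of Proposition \ref{propkappa}}
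\begin{proof}
Write $n=n_K$ and $L=\log(mn)$. Below, $C$ denotes constants that depend only on $A$. Since $\kappa\leq1$, we may assume that $L^7/n_1$ is smaller than a suitable such constant. Fix distinct nonzero $g,h\in\G$. Let $\tilde M^g$ and $\tilde M^h$ be defined like $\hat M^g$ and $\hat M^h$, but with $\sigma_i$ in place of $s_{k,i}$.

\medskip
\emph{Step 1.} We use Proposition 2.1 of \citet{cck}, which states the following. Let $Y_1,\ldots,Y_n$ be independent centred vectors in $\reals^q$, with $q\geq3$ and $n\geq4$. Suppose that for some $V\geq1$ and all $j$ and $r$,
$$\frac1n\sum_r\E Y_{r,j}^2\geq1,\qquad \frac1n\sum_r\E|Y_{r,j}|^{2+l}\leq V^l\ \ (l=1,2),\qquad \E e^{|Y_{r,j}|/V}\leq2.$$
Then $n^{-1/2}\sum_rY_r$ and the centred Gaussian vector with the same covariance assign probabilities to each rectangle that differ by at most an absolute constant times $\{V^2\log^7(qn)/n\}^{1/6}$.

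Let $Y_r$ have the $q=2mK$ coordinates
$$\sqrt{n/n_k}\;1\{r\leq n_k\}\,w_f(r)\,\eps_{r,i}/\sigma_i,\qquad f\in\{g,h\},\ k\leq K,\ i\leq m.$$
The conditions hold with $V=C\sqrt{n/n_1}$, and $\log(qn)\leq3L$. By Step 3 of the previous proof, the Gaussian vector consists of two independent copies of the oracle's path. Hence, for all $x$ and $y$,
\begin{equation} \label{eqclt}
\big|\pr(\tilde M^g\leq x,\ \tilde M^h\leq y)-\pr(M\leq x)\,\pr(M\leq y)\big|\leq C(L^7/n_1)^{1/6}.
\end{equation}

\emph{Step 2.} The ratio $s_{k,i}^2/\sigma_i^2$ is an average of $n_k/2$ independent sub-exponential variables with mean 1. By Bernstein's inequality and a union bound, $\max_{k,i}|\sigma_i/s_{k,i}-1|\leq C\sqrt{L/n_1}$ with probability at least $1-1/n$. By sub-Gaussianity and a union bound, all coordinates of $\tilde M^g$ and $\tilde M^h$ are at most $C\sqrt L$ with probability at least $1-1/n$.

On both events, each coordinate of $\hat M^g$ and $\hat M^h$ is within $\beta=CL/\sqrt{n_1}$ of the corresponding coordinate of $\tilde M^g$ or $\tilde M^h$.

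\medskip
\emph{Step 3.} Nazarov's inequality \citep[Lemma A.1]{cck} states that a centred Gaussian vector $W\in\reals^q$ with unit variances satisfies $\pr(W\leq x+\beta)-\pr(W\leq x)\leq C\beta\sqrt{\log q}$ for all $x$. Apply this to the oracle's path together with its negative. It shows that changing all coordinates of $x$ by $\beta$ changes $\pr(M\leq x)$ by at most $C\beta\sqrt L$.

Now use Step 2, and apply \eqref{eqclt} at $(x+\beta,y+\beta)$ and at $(x-\beta,y-\beta)$. This gives
$$\kappa\leq C(L^7/n_1)^{1/6}+CL^{3/2}/\sqrt{n_1}+2/n.$$
Since $1\leq L\leq n_1$, the last two terms are at most a constant times the first.
\end{proof}

\subsection{Proof of Theorem \ref{thmoraclestep}}
\begin{proof}
The look times of the pilot have the same ratios as $n_1,\ldots,n_K$, so the pilot has the same oracle boundary. By Theorem \ref{thmoracle}, with probability at least $1-\Delta'/t$,
\begin{equation} \label{eqpilot}
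b_k+t\leq c_k\leq b_k+3t\qquad\text{for all }k.
\end{equation}

Let $N$ be the number of $g\neq0$ such that $\hat M^g_k>b_k+t$ for some $k$. Let $\pi$ be the probability that $M_k>b_k+t$ for some $k$. This event is contained in the complement of $C_K$, which has probability $\alpha$. It is disjoint from $C_{K-1}\cap\{b_K<M_K\leq b_K+t\}$, which also lies in that complement. By Lemma \ref{lemslope}, it follows that $\pi\leq\alpha-\delta t/5$.

Lemma \ref{lemcount}, Markov's inequality and $\alpha B\geq1$ now give
$$\pr(N+1>\alpha B)\leq\frac{1+2\sqrt{\alpha B}+3B\sqrt\kappa}{B\delta t/5}\leq\frac{15}{\delta t}\big(\sqrt{\alpha/B}+\sqrt\kappa\big)\leq\frac\Delta t.$$

Suppose that \eqref{eqpilot} holds and $N+1\leq\alpha B$. Since $T^g=Z^g$ for $g\neq0$, at most $N+1$ elements of $\G$ have a column that crosses the boundary $c$. Hence $P_I(u)\leq\alpha$ for every $I$ and every finite $u$. The procedure therefore rejects each hypothesis at its first crossing of $c$. By \eqref{eqpilot}, this happens no later than its first crossing of $b+3t$.
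\end{proof}

\end{document}
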